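\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp Estimates for the $H^{\infty}$ Corona Problem on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the bound in the corona theorem depends on the genus. On any Riemann surface of genus $g$ with $m$ ends, a pair of holomorphic functions with $\delta\le|F|\le1$ admits a solution of $F\cdot f=1$ of norm at most $C(g+m)^4\delta^{-k}\log(e/\delta)$, where $k=\lfloor(3+\sqrt{8g+1})/2\rfloor$ and $C$ is absolute. Plane curves of degree $k$ show that this is sharp up to the polynomial and logarithmic factors. For fixed $\delta$ and $m$ the worst corona constant is therefore $\delta^{-(1+o(1))\sqrt{2g}}$, and no counterexample of Cole's type can be essentially more economical in the genus than the original one. The proof shows that Wolff's $\db$ estimate holds on every bordered surface subject to only $g$ linear conditions, and then meets these conditions with a function of the data. The exponent $k$ is shown to persist for infinitely many generators.
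\end{abstract}

\maketitle

\section{Introduction}

Carleson's corona theorem \cite{Car} of 1962 is a quantitative statement. If $F=(F_j)_{j=1}^N$ is holomorphic in the disc $\mathbb{D}$ and
\begin{equation}\label{data}
0<\delta\le|F(z)|\le1,\qquad |F|^2=\sum_j|F_j|^2,
\end{equation}
then there is a holomorphic $f$ with
\begin{equation}\label{bezout}
F\cdot f=\sum_jF_jf_j=1
\end{equation}
whose supremum norm is controlled by $\delta$. Uchiyama's form of Wolff's argument gives the bound $C\delta^{-2}\log(e/\delta)$ for all $N\le\infty$; see \cite{Gar} and \cite[Appendix 3]{Nik}. Treil \cite{Tre} showed that $C\delta^{-2}$ is not enough.

Away from the disc the theorem can fail, and the first example was Cole's \cite[Chapter 4]{Gam2}. He produced bordered Riemann surfaces of increasing genus on which $\delta$ stays fixed while the least norm of a solution tends to infinity. In the ball of $\C^n$, $n\ge 2$, work concentrated for a long time on substitutes for the supremum norm, such as the $BMO$ estimates studied by Varopoulos \cite{Var}, Andersson and Carlsson \cite{AnCa}, and Costea, Sawyer and Wick \cite{CoSaWi}. Pan, Wang and Yu \cite{PaWaYu} have now given counterexamples in the ball and the polydisc. Their argument too ends in a contradiction with a surface of Cole's type. It is thus natural to ask for the true size of the obstruction that Cole found.

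For $2\le N\le\infty$ and $0<\delta<1$, let $K_N(g,m,\delta)$ be the least constant with the following property: on every connected open Riemann surface of genus at most $g$ with at most $m$ ends, every holomorphic $F$ satisfying (\ref{data}) admits a holomorphic solution of (\ref{bezout}) with $\sup|f|\le K_N(g,m,\delta)$.

The corona theorem on an individual bordered surface is due to Alling \cite{All} and Stout \cite{Sto}; see also Forelli \cite{For}. There the constants depend on the conformal structure. Gamelin \cite{Gam1} removed this dependence for plane domains of given connectivity. Hara and Nakai \cite{HaNa}, and later Oh \cite{Oh}, obtained bounds in terms of the number of sheets over the disc. By Ahlfors' theorem \cite{Ahl} one can use at most $2g+m$ sheets, so $K_N(g,m,\delta)$ is finite for finite $N$. In the opposite direction, Cole's construction gives growth like $e^{c\sqrt g}$, and Barrett and Diller \cite{BaDi} found other examples. We know of no earlier upper bound that approaches these examples.

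Our main result closes the gap. Let
\begin{equation}\label{defk}
k=k(g)=\left\lfloor\frac{3+\sqrt{8g+1}}{2}\right\rfloor,\qquad\text{so that}\qquad
\frac{(k-1)(k-2)}2\le g<\frac{k(k-1)}2 .
\end{equation}
Thus $k$ is the largest degree of a smooth plane curve of genus at most $g$. It equals $2,3,3,4,4,4,5,\dots$ for $g=0,1,2,\dots$, and $\sqrt{2g}\le k\le\sqrt{2g}+2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $g\ge0$, $m\ge1$ and $0<\delta<1$,
\[
K_2(g,m,\delta)\le C\,(g+m)^4\,\delta^{-k(g)}\log\frac e\delta .
\]
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, with $k=k(g)$,
\[
K_2(g,m,\delta)\ge c\,k^{-2}\delta^{-k}\quad\text{if }m\ge k,\qquad
K_2(g,m,\delta)\ge c\,k^{-2}\delta^{-(k-1)}\quad\text{for all }m\ge1 .
\]
\end{theorem}

Together they give
\[
\log K_2(g,m,\delta)=\left(\sqrt{2g}+O(1)\right)\log\frac1\delta+O\left(\log(g+m+1)\right),
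\]
uniformly in all three parameters. For $m\ge k(g)$ they also identify $k(g)$ as the exact exponent of $1/\delta$. The same exponent works for any number of generators, including $N=\infty$. This is Theorem \ref{general} in the last section.

We do not claim that the factors $(g+m)^4$ and $\log(e/\delta)$ are optimal. In particular we do not address whether the dependence on $m$ can be dropped, which for $g=0$ is the corona problem for plane domains \cite{Gam1}.

The square root comes from a count of dimensions. We first show that Wolff's estimate holds for all holomorphic $1$-forms in a subspace of codimension at most $g$ (Proposition \ref{periods}). The polynomials of degree $k-2$ in \emph{two} variables form a space of dimension greater than $g$. So any form can be moved into the good subspace by multiplying it by a suitable $P(F_1,F_2)$. The factor $P$ can then be divided out, because the obstruction to solving $(F-w)\cdot f=1$ is holomorphic in $w$.

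\section{Preliminaries}

A surface of finite genus with finitely many ends is exhausted by bordered surfaces of the same topological type. By Montel's theorem it is enough to prove upper bounds on these. So $R$ will be a relatively compact domain in an open Riemann surface, of genus $g$, bounded by real analytic curves $\gamma_1,\dots,\gamma_m$, and $F$ will be holomorphic on $\overline R$. We write
\[
b=2g+m-1,\qquad B=g+m,\qquad M=\log(e/\delta).
\]
For a holomorphic $1$-form $\omega=t\,dz$ on $\overline R$ with values in some $\C^n$, put
\[
\ell(\omega)=\int_{\partial R}|t|\,|dz|,\qquad\|\omega\|_2^2=\int_R|t|^2\,dA .
\]
The product of two vector-valued objects is the bilinear sum over components. The letters $C$ and $c$ denote positive absolute constants. In particular they never depend on $n$ or $N$.

\subsection{Duality}

We use the following converse of Cauchy's theorem \cite{Rea}, \cite{Roy}. If $v\in L^\infty(\partial R)$ and $\int_{\partial R}v\omega=0$ for every holomorphic $1$-form $\omega$ on $\overline R$, then $v$ is the boundary function of an element of $H^\infty(R)$.

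\begin{lemma}\label{duality}
Let $N<\infty$, let $F$ satisfy (\ref{data}), and put $\Phi(x)=\overline x/|x|^2$. Suppose that for every $\C^N$-valued holomorphic $1$-form $\omega$ on $\overline R$,
\begin{equation}\label{goal}
\left|\int_{\partial R}\Phi(F)\cdot\omega\right|\le K\,\ell(\Theta),\qquad
\Theta=F\wedge\omega=(F_i\omega_j-F_j\omega_i)_{i<j}.
\end{equation}
Then (\ref{bezout}) has a holomorphic solution with $|f|\le K+1/\delta$.
\end{lemma}

\textbf{Proof}: We have $|\Theta|=|F|\dist(\omega,\C F)\le\dist(\omega,\C F)$. By the Hahn--Banach theorem, the functional in (\ref{goal}) extends to all integrable forms on $\partial R$ with the bound $K\int\dist(\omega,\C F)$. The extension is given by some $v\in L^\infty(\partial R;\C^N)$ with $|v|\le K$ and $F\cdot v=0$. Take $f=\Phi(F)-v$. \qed

\subsection{Wolff forms and Green's function}

A smooth $\C^n$-valued form $\alpha=a\,d\overline z$ on $\overline R$ will be called a \emph{Wolff form of size $A$} if there is a smooth function $\psi$ on $\overline R$ with
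\begin{equation}\label{wolff}
0\le\psi\le1,\qquad|a|^2\le A^2\psi_{z\overline z},\qquad|a_z|\le A\,\psi_{z\overline z}.
\end{equation}
These conditions do not depend on the local coordinate. They take the place of the usual Carleson measure conditions in the disc.

Our Wolff forms will be pulled back from the shell $S=\{x\in\C^N:\delta\le|x|\le1\}$. For a smooth vector-valued $(0,1)$-form $\mu$ on $S$ let
\[
[\mu]_j=\sup_S\left(|x|^{3-j}|\mu|+|x|^{4-j}|\partial\mu|\right),
\]
where $|\mu|$ and $|\partial\mu|$ are the norms of multilinear maps of tangent vectors.

\begin{lemma}\label{pullback}
If $F$ satisfies (\ref{data}), then $F^*\mu$ is a Wolff form of size $C[\mu]_0\,\delta^{-2}M$.
\end{lemma}

\textbf{Proof}: Let $u=\log(|F|^2/\delta^2)$ and $q=e^{-u}\le1$. Then $u$ is subharmonic, and $u_{z\overline z}+|u_z|^2=|F'|^2/|F|^2$. Hence
\[
(2u+q)_{z\overline z}=(2-q)u_{z\overline z}+q|u_z|^2\ge\delta^2|F'|^2|F|^{-4}.
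\]
If $F^*\mu=a\,d\overline z$, then $|a|\le[\mu]_0|F|^{-3}|F'|$ and $|a_z|\le C[\mu]_0|F|^{-4}|F'|^2$. So (\ref{wolff}) holds with $\psi=(2u+q)/(4M)$. \qed

\bigskip

Fix a Green's function $G$ of $R$. The form $\partial G$ has exactly $b$ zeros in $R$, counted with multiplicity, and none on $\partial R$. The role of these critical points in the corona problem was brought out by Jones and Marshall \cite{JoMa}. The next lemma is the Wolff--Uchiyama argument, with the Laplacian of a vector norm treated as in \cite{CoSaWi}.

\begin{lemma}\label{green}
Let $\alpha$ be a Wolff form of size $A$, and let $\omega$ be a holomorphic $1$-form on $\overline R$, both $\C^n$-valued. If $h=\omega/\partial G$ is holomorphic, then $|\int_R\omega\wedge\alpha|\le CA\,\ell(\omega)$.
\end{lemma}

\textbf{Proof}: Put $h_\varepsilon=(|h|^2+\varepsilon^2)^{1/2}$. Since $\log h_\varepsilon$ is subharmonic, we have $(e^\psi h_\varepsilon)_{z\overline z}\ge h_\varepsilon\psi_{z\overline z}$. A direct computation gives $(h_\varepsilon)_{z\overline z}\ge|h'|^2/(4h_\varepsilon)$. By Green's formula,
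\[
\int_RG\left(h_\varepsilon\psi_{z\overline z}+\frac{|h'|^2}{h_\varepsilon}\right)dA\le C\int_{\partial R}h_\varepsilon|\partial G| .
\]
The right side tends to $C\ell(\omega)$ as $\varepsilon\to0$. On the other hand, Stokes' theorem gives
\[
\int_R\omega\wedge\alpha=-\int_RG\,(dh\wedge\alpha+h\,\partial\alpha).
\]
Now apply (\ref{wolff}) and the Cauchy--Schwarz inequality. \qed

\begin{lemma}\label{disc}
If $\alpha$ is a Wolff form of size $A$ and $U\subset R$ is a simply connected domain, then $\db u=\alpha$ has a smooth solution on $U$ with $|u|\le CA$.
\end{lemma}

\textbf{Proof}: The domain $U$ is conformally a disc, so by Montel's theorem it suffices to treat a closed subdisc. There Green's function has no critical points. Lemma \ref{green} and duality give a bounded solution $u$ whose boundary values are at most $CA$ almost everywhere. For each unit vector $e$, the function $\operatorname{Re}(e\cdot u)+A\psi$ is subharmonic by (\ref{wolff}). So the bound also holds inside. \qed

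\subsection{The Koszul form and its translates}

For $x,w\in\C^2$ with $|w|<|x|$, define the Cauchy--Fantappi\`e kernels
\[
\Phi_w(x)=\frac{\overline x}{\overline x\cdot(x-w)},\qquad
\beta_w=\frac{\overline x_1\,d\overline x_2-\overline x_2\,d\overline x_1}{(\overline x\cdot(x-w))^2}.
\]
They are holomorphic in $w$, and $\Phi_0=\Phi$. Differentiation in $x$ gives
\begin{equation}\label{koszul}
\db\Phi_{w,1}=-(x_2-w_2)\beta_w,\qquad\db\Phi_{w,2}=(x_1-w_1)\beta_w .
\end{equation}
Let $P$ be holomorphic on a convex set containing $x$ and $w$, and put $H_j=\int_0^1\partial_jP(w+t(x-w))\,dt$. Then $P(x)-P(w)=\sum_j(x_j-w_j)H_j$, and (\ref{koszul}) yields
\begin{equation}\label{division}
P(w)\beta_w=P(x)\beta_w-\db Y_w,\qquad Y_w=H_1\Phi_{w,2}-H_2\Phi_{w,1}.
\end{equation}

\subsection{Interpolation on lines}

Given $d\ge0$, choose unit vectors $v_0,\dots,v_d\in\C^2$ that maximize $\prod_{i<j}|\det(v_i,v_j)|$. These are Fekete points. The polynomials $L_j(x)=\prod_{i\ne j}\det(v_i,x)/\det(v_i,v_j)$ are homogeneous of degree $d$ and satisfy
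\[
L_j(v_i)=\delta_{ij},\qquad|L_j(x)|\le|x|^d .
\]
Let $p$ be homogeneous of degree $n\le d$, and let $|y|=1$. Lagrange's formula for $p(x)\langle x,y\rangle^{d-n}$, evaluated at $x=y$, gives
\begin{equation}\label{lagrange}
|p(y)|\le\sum_j|p(v_j)|\,|L_j(y)| .
\end{equation}

The next lemma gives a better multiplier than a polynomial would, and it is what makes Theorem \ref{main} sharp when $\delta$ is not small. The use of Borsuk's theorem with Blaschke products is taken from Fisher and Micchelli \cite{FiMi}.

\begin{lemma}\label{borsuk}
Suppose that $(d+1)(d+2)/2>g$. Let $\Lambda$ be a continuous linear map from the holomorphic functions on the unit ball of $\C^2$ to $\C^g$. Then there are a holomorphic $P$ and a unit vector $v$ such that
\[
\Lambda P=0,\qquad|P(x)|\le\frac{d+1}{1-|x|},
\]
and $t\mapsto P(tv)$ is a Blaschke product of degree at most $d$, up to a unimodular factor.
\end{lemma}

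\textbf{Proof}: Fix a norm on the polynomials of degree at most $d$ in one variable. For such a polynomial $q\ne0$, let $O_q$ be its outer factor with $O_q(0)>0$, and put $I(q)=\|q\|\,q/O_q$. Put $I(0)=0$. The map $I$ is odd. It is continuous for locally uniform convergence in $\mathbb{D}$, because $q\mapsto\log|q|$ is continuous into $L^1(\partial\mathbb{D})$ for $q\neq0$, as one sees by splitting $q$ into linear factors.

Take $(q_0,\dots,q_d)$ with $\max_j\|q_j\|=1$. Write $I(q_j)=\sum_np_{j,n}t^n$, so that $|p_{j,n}|\le1$. For $n\ge d$ put
\[
P_n(x)=\sum_jp_{j,n}L_j(x)\langle x,v_j\rangle^{n-d}.
\]
For $n<d$, let $P_n$ be the homogeneous polynomial of degree $n$ with $P_n(v_j)=p_{j,n}$ for $j\le n$. Let $P=\sum_nP_n$, and consider the equations
\[
\Lambda P=0,\qquad P_n(v_j)=p_{j,n}\quad(0\le n<j\le d).
\]
These are $g+d(d+1)/2<(d+1)^2$ complex equations, odd and continuous on a sphere in $\C^{(d+1)^2}$. By Borsuk's theorem they have a solution.

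For this solution $P_n(v_j)=p_{j,n}$ for all $n$ and $j$, so $P(tv_j)=I(q_j)(t)$. Moreover $|P_n(x)|\le(d+1)|x|^n$; for $n<d$ this follows from (\ref{lagrange}). Take $v=v_j$ with $\|q_j\|=1$. \qed

\section{Wolff Forms and Periods}

Lemma \ref{green} imposes $2g+m-1$ conditions on $\omega$. The exponent $k(g)$ requires that we manage with $g$ conditions, and with constants that do not see the conformal structure.

\begin{proposition}\label{periods}
There is a linear map $T$ from the holomorphic $1$-forms on $\overline R$ to $\C^g$ with the following property. If $\alpha$ is a $\C^n$-valued Wolff form of size $A$, and $\omega$ is a $\C^n$-valued holomorphic $1$-form on $\overline R$ all of whose components lie in $\ker T$, then
\[
\left|\int_R\omega\wedge\alpha\right|\le CB^{3/2}A\,\ell(\omega).
\]
The coordinates of $T\omega$ are linear combinations of integrals of $\omega$ over closed curves.
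\end{proposition}

We split $\omega$ into a part of small area and a part that carries the boundary periods. The first part is handled by cutting $R$ along shortest paths, a device familiar from the theory of short homology bases (see for example \cite{ErWh}).

\begin{lemma}\label{area}
For every Wolff form $\alpha$ of size $A$ and every holomorphic $1$-form $\omega$ on $\overline R$,
\[
\left|\int_R\omega\wedge\alpha\right|\le CA\left(\ell(\omega)+\sqrt{b+1}\,\|\omega\|_2\right).
\]
\end{lemma}

\textbf{Proof}: Give $\overline R$ the smooth conformal metric $|\omega|^2+\varepsilon\,ds_0^2$, where $ds_0^2$ is a fixed conformal metric. Let $\Sigma$ be its area, $L$ the length of $\partial R$, and $\rho$ the distance to $\partial R$. For $r>0$ put $\chi=\min(1,\rho/r)$.

Since $\Delta e^\psi=e^\psi(\Delta\psi+|\nabla\psi|^2)$ and $\chi=0$ on $\partial R$, integration by parts gives $\int\chi^2\Delta\psi\le e\int|\nabla\chi|^2\le e\Sigma/r^2$. Therefore
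\begin{equation}\label{deep}
\left|\int_R\chi\,\omega\wedge\alpha\right|\le C\Sigma^{1/2}A\left(\int_R\chi^2\Delta\psi\right)^{1/2}\le CA\,\Sigma/r .
\end{equation}

Next we cut $R$. For each $x\in\overline R$ choose a shortest path $p_x$ from $x$ to $\partial R$. Consider the arcs made of $p_x$, a smooth path of length at most $r$ from $x$ to $y$, and $p_y$. Subdividing a relative cycle shows that these arcs span $H_1(\overline R,\partial R;\mathbb{Z}_2)$, which has dimension $b$. Choose $b$ of them that form a basis, and let $\Gamma$ be their union. Along $p_x$ the function $\rho$ is arc length. Hence $\Gamma\cap\{\rho\le2r\}$ is covered by finitely many smooth arcs of total length at most $5br$.

We claim that every component of $R\setminus\Gamma$ is simply connected. A simple closed curve in $R\setminus\Gamma$ has intersection number zero with each element of the basis. So it vanishes in $H_1(\overline R;\mathbb{Z}_2)$ and bounds a compact subsurface $E\subset R$. Each of the chosen arcs starts on $\partial R$ and misses the curve, so it misses $E$. Thus all closed curves in $E$ also vanish in $H_1(\overline R;\mathbb{Z}_2)$, and no two of them have odd intersection number. So $E$ is a disc contained in $R\setminus\Gamma$, which proves the claim.

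By Lemma \ref{disc} there is a function $u$ on $R\setminus\Gamma$ with $\db u=\alpha$ and $|u|\le CA$. Let $\tau_t$ be a Lipschitz cutoff that vanishes within distance $t$ of $\Gamma\cup\partial R$, equals $1$ beyond distance $2t$, and has $|\nabla\tau_t|\le1/t$. By Stokes' theorem,
\[
\left|\int_R\tau_t(1-\chi)\,\omega\wedge\alpha\right|\le CA\int_R\left((1-\chi)|\nabla\tau_t|+|\nabla\chi|\right).
\]
The $2t$-neighborhood of a smooth arc has area at most $Ct$ times its length, plus $O(t^2)$. Letting $t\to0$, we obtain
\[
\left|\int_R(1-\chi)\,\omega\wedge\alpha\right|\le CA\,(L+br+\Sigma/r).
\]
Add (\ref{deep}), take $r=(\Sigma/(b+1))^{1/2}$, and let $\varepsilon\to0$. \qed

\bigskip

The area cannot be controlled when there are boundary periods, as $dz/z$ on a long annulus shows. For such forms we use the following estimate.

\begin{lemma}\label{flux}
Let $h$ be real and harmonic on $\overline R$, and constant on each $\gamma_i$. Put $J=\sum_i|\int_{\gamma_i}*dh|$. Then $\ell(\partial h)\le CmJ$, and $|\int_R\partial h\wedge\alpha|\le CmJA$ for every scalar Wolff form $\alpha$ of size $A$.
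\end{lemma}

\textbf{Proof}: If $t$ is a regular value of $h$ and is not a boundary value, the divergence theorem on $\{h>t\}$ gives
\begin{equation}\label{level}
\int_{\{h=t\}}|\nabla h|\,ds\le J .
\end{equation}
Let $c<c'$ be consecutive boundary values, and take a regular value $t$ between them. The set $\{c<h<t\}$ has piecewise analytic boundary. The flux through the part of this boundary where $h=c$ equals the flux (\ref{level}). The same holds for $\{t<h<c'\}$ and the part where $h=c'$. Every point of $\partial R$ with $\nabla h\ne0$ lies in one of these parts, for some pair $c,c'$. Hence $\int_{\partial R}|\nabla h|\,ds\le2mJ$, which is the first assertion.

Let $\rho(t)$ be the distance from $t$ to the set of boundary values. For regular values $c<s<t<c'$, Green's formula and (\ref{level}) give $|\int_{\{s<h<t\}}\nabla h\cdot\nabla\psi|\le J$, because $0\le\psi\le1$. Since $\rho(h)$ vanishes on $\partial R$, it follows that
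\begin{equation}\label{tent}
\int_R\rho(h)\Delta\psi=-\int_R\rho'(h)\nabla h\cdot\nabla\psi\le2mJ .
\end{equation}
On each interval $[c,c']$ define
\[
\eta(t)=\frac{c'-c}{2\pi}\sin\frac{2\pi(t-c)}{c'-c}.
\]
Then $\eta$ is $C^1$, $|\eta|\le\rho$, and $(1-\eta')^2\le C\rho/(c'-c)$. By (\ref{level}) and the coarea formula, $\int_{\{c<h<c'\}}|\nabla h|^2\le J(c'-c)$. So
\begin{equation}\label{tent2}
\int_{\{\rho(h)>0\}}\frac{(1-\eta'(h))^2}{\rho(h)}|\nabla h|^2\le CmJ .
\end{equation}
Finally, $\partial h\wedge\alpha=dh\wedge\alpha$, and Stokes' theorem gives
\[
\int_Rdh\wedge\alpha=-\int_R\eta(h)\,\partial\alpha+\int_R(1-\eta'(h))\,dh\wedge\alpha .
\]
The first term is at most $CmJA$ by (\ref{wolff}) and (\ref{tent}). So is the second, by the Cauchy--Schwarz inequality with (\ref{wolff}), (\ref{tent}) and (\ref{tent2}). \qed

\bigskip

\textbf{Proof} (of Proposition \ref{periods}): Consider harmonic functions that are constant on each $\gamma_i$. If all the fluxes $\int_{\gamma_i}*dh$ vanish, then $h$ has zero Dirichlet integral and is constant. So the fluxes can be prescribed freely, subject to having sum zero. For $2\le j\le m$, let $h_j$ have flux $1$ through $\gamma_j$, flux $-1$ through $\gamma_1$, and flux $0$ through the other curves. The holomorphic form $\vartheta_j=-2i\,\partial h_j$ has these numbers as its boundary periods. Write
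\[
\omega=\omega_0+\sum_{j=2}^m\pi_j\vartheta_j,\qquad\pi_j=\int_{\gamma_j}\omega .
\]
Then $\omega_0$ has no boundary periods, and $\sum_j|\pi_j|\le\ell(\omega)$. Apply Lemma \ref{flux} to the scalar forms $\pi_j\cdot\alpha$. We get
\begin{equation}\label{split}
\ell(\omega_0)\le Cm\,\ell(\omega),\qquad\left|\int_R(\omega-\omega_0)\wedge\alpha\right|\le CmA\,\ell(\omega).
\end{equation}

Cap the boundary curves with discs. Take a canonical homology basis $a_1,\dots,a_g,b_1,\dots,b_g$ of the closed surface, with all curves lying in $R$, and define
\[
T\omega=\left(\int_{a_j}\omega_0\right)_{j=1}^g .
\]
Suppose that $T\omega=0$. Let $\phi$ be a primitive of $\omega_0$ near $\partial R$ that vanishes at one point of each $\gamma_i$. Then $|\phi|\le\ell(\omega_0)$ on $\partial R$. Let $\xi$ be a cutoff that equals $1$ near $\partial R$ and is supported where $\phi$ is defined. The form $\theta=\omega_0-d(\xi\phi)$ extends by zero to a closed form on the closed surface, and its $a$-periods vanish. Riemann's bilinear relation gives $\int\theta\wedge\overline\theta=0$. Therefore
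\[
2\|\omega_0\|_2^2=\left|\int_R\omega_0\wedge\overline{\omega_0}\right|=\left|\int_{\partial R}\phi\cdot\overline{\omega_0}\right|\le\ell(\omega_0)^2 .
\]
Now apply Lemma \ref{area} to $\omega_0$ and use (\ref{split}). \qed

\section{Proof of Theorems \ref{main} and \ref{lower}}

\textbf{Proof} (of Theorem \ref{main}): We verify (\ref{goal}). Here $\Theta=F_1\omega_2-F_2\omega_1$ is a scalar form. Define
\[
\varphi(w)=\int_RF^*\beta_w\wedge\Theta,\qquad w\in\C^2,\ |w|<\delta .
\]
This function is holomorphic. By (\ref{koszul}) and Stokes' theorem,
\[
\varphi(0)=\int_{\partial R}\Phi(F)\cdot\omega .
\]

Put $d=k-2$ and $s=1-1/k$. By (\ref{defk}) we may apply Lemma \ref{borsuk} to the map $P\mapsto T(P(sF)\Theta)$. Call the resulting function $P_*$, and set $P(x)=P_*(sx)$. Then $P(F)\Theta\in\ker T$. On the closed unit ball we have $|P|\le k^2$, and $|\nabla P|\le Ck^3$ by Cauchy's estimates.

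Let $|w|\le s\delta$. On the shell $S$ we have $|\overline x\cdot(x-w)|\ge|x|^2/k$. Consequently
\[
[\beta_w]_0\le Ck^3,\qquad|Y_w|\le Ck^4/\delta .
\]
By (\ref{division}) and Stokes' theorem,
\[
P(w)\varphi(w)=\int_RF^*\beta_w\wedge P(F)\Theta-\int_{\partial R}Y_w(F)\,\Theta .
\]
Lemma \ref{pullback} and Proposition \ref{periods} apply to the first integral. Since $k\le CB^{1/2}$, we obtain
\begin{equation}\label{small}
|P(w)\varphi(w)|\le C\left(B^{3/2}k^5\delta^{-2}M+k^4\delta^{-1}\right)\ell(\Theta)\le CB^4\delta^{-2}M\,\ell(\Theta).
\end{equation}

It remains to divide by $P$. Let $v$ be the unit vector of Lemma \ref{borsuk}. The mean of the logarithm of the modulus of a Blaschke factor over a circle $|t|=r$ is at least $\log r$. So the mean of $\log|P(tv)|$ over $|t|=s\delta$ is at least $d\log(s^2\delta)$. Since $\log|\varphi(tv)|$ is subharmonic,
\[
(s^2\delta)^d\,|\varphi(0)|\le\max_{|w|\le s\delta}|P(w)\varphi(w)| .
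\]
As $s^{2d}\ge1/16$, inequality (\ref{small}) gives (\ref{goal}) with $K=CB^4\delta^{-k}M$. Lemma \ref{duality} completes the proof. \qed

\begin{remark}
Each of the three ingredients accounts for one feature of the bound. Using both data functions in the multiplier turns an exponent linear in the number of conditions into its square root. Proposition \ref{periods} reduces the number of conditions from the $2g+m-1$ of Lemma \ref{green} to $g$, and so keeps $m$ out of the exponent. Lemma \ref{borsuk} avoids the factor $C^k$ that division by a polynomial would cost.
\end{remark}

The examples for Theorem \ref{lower} are cyclic covers, as in Cole's construction. We test a solution by integrating $f\cdot dF$ over a cycle that bounds, in the spirit of \cite{BaDi}.

\bigskip

\textbf{Proof} (of Theorem \ref{lower}): Let $v_1,\dots,v_k$ be Fekete points, with Lagrange polynomials $L_j$ of degree $k-1$. Put $\lambda_j(x)=\det(v_j,x)$. Let $Q$ be the multiple of $\prod_j\lambda_j$ whose maximum modulus on the unit sphere is $1$. Then $Q=c_j\lambda_jL_j$ with $|c_j|\ge1$. So (\ref{lagrange}) with $p=1$ gives
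\begin{equation}\label{Qlow}
1\le|Q(y)|\sum_j|\lambda_j(y)|^{-1},\qquad|y|=1,\ Q(y)\neq0 .
\end{equation}
Cauchy's estimates give $|\nabla L_j|\le Ck$ on the ball. Since $L_j(v_j)=1$ and $L_j$ vanishes on $\C v_i$, it follows that $|\lambda_j(v_i)|\ge c/k$ for $i\ne j$.

Put $\tau=k\delta^k$. Every solution of (\ref{bezout}) has $|f|\ge1$, so we may assume that $k\tau$ is smaller than a suitable absolute constant. Then the discs
\[
D_j=\{[x]\in\mathbb{P}^1:|\lambda_j(x)|\le\tau|x|\}
\]
are disjoint. The projective closure of the curve $Q(x)=\delta^k$ is smooth, of genus $(k-1)(k-2)/2\le g$. It is a $k$-sheeted cover of $\mathbb{P}^1$, totally ramified over the points $[v_j]$. Let $R$ be the part lying over the complement of $\bigcup_jD_j$. It is connected and has $k$ boundary curves. Take $F(x)=x$. From $|Q(x)|\le|x|^k$ we get $|F|\ge\delta$. From (\ref{Qlow}) we get $|Q(x)|\ge|x|^k\tau/k$ on $R$, that is, $|F|\le1$.

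Let $f$ be a solution. Near $[v_j]$ write $x=t(v_j+\zeta u_j)$, where $u_j$ is a unit vector orthogonal to $v_j$. Then $D_j=\{|\zeta|\le r\}$ with $r\le2\tau$. On $R$ we have $|t|\le1$, and since $x\cdot f=1$,
\[
f\cdot dx=\frac{dt}t+t\,(f\cdot u_j)\,d\zeta .
\]
Take $r'$ slightly larger than $r$. The circle $|\zeta|=r'$, traversed $k$ times, lifts to a closed curve in $R$. The variable $t$ has winding number $-1$ along it, because $t^kQ(v_j+\zeta u_j)=\delta^k$. These $k$ curves together bound a subsurface, so the integrals of $f\cdot dx$ over them add up to zero. Hence
\[
2\pi k\le k^2\cdot2\pi r'\sup|f| .
\]
Letting $r'\to r$ gives $\sup|f|\ge(2k^2\delta^k)^{-1}$. This is the first inequality.

The second inequality is trivial when $k=2$, since constant data give $K_2\ge 1/\delta$. For $k\ge3$, take the example $R$ above with degree $k-1$ and lower bound $\delta_1>\delta$. Join consecutive boundary curves by $k-2$ disjoint arcs in the other half of the double of $R$. Thin neighborhoods of the resulting compact set have one boundary curve, and their genus is $(k-1)(k-2)/2\le g$. Extend $F$ continuously to the arcs, keeping $\delta_1\le|F|\le1$. By Bishop's extension of Mergelyan's theorem \cite{Bis}, $F$ is a uniform limit on this set of maps holomorphic near it. After normalization these maps satisfy (\ref{data}) on thin neighborhoods. By Montel's theorem $F$ has a solution on $R$ of norm at most $K_2(g,1,\delta)$. So $K_2(g,1,\delta)\ge ck^{-2}\delta_1^{-(k-1)}$. Now let $\delta_1\to\delta$. \qed

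\section{A Generalization}

Additional generators do not change the exponent, although our constant becomes larger.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that for all $2\le N\le\infty$,
\[
K_N(g,m,\delta)\le\left(\frac{(g+m+1)^C}{\delta}\right)^{k(g)}\log\frac e\delta .
\]
\end{theorem}

Adding zero components shows that $K_N\ge K_2$. So for $m\ge k(g)$ and every $N$,
\[
\lim_{\delta\to0}\frac{\log K_N(g,m,\delta)}{\log(1/\delta)}=k(g).
\]

We would like to apply the previous argument to two linear combinations of the data. Such a pair need not be bounded below. But it can be chosen so that the set where it is small contributes little to (\ref{goal}). For this we need an elementary fact.

\begin{lemma}\label{tube}
Let $Q$ be a homogeneous polynomial of degree $d\ge1$ on $\C^3$ whose maximum modulus on the unit sphere is $1$, and let $0<\varepsilon<1/4$. Then for all unit vectors $e$ outside a set of normalized measure $Cd\varepsilon^2$,
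\begin{equation}\label{far}
|Q(x)|\ge(\varepsilon/2)^d\qquad\text{whenever }|x-e|\le\varepsilon/2 .
\end{equation}
\end{lemma}

\textbf{Proof}: Let $Z$ be the zero set of $Q$, and take a unit vector $y$ with $|Q(y)|=1$. Factoring $t\mapsto Q(x+ty)$ shows that $|Q(x)|\ge\dist(x,Z)^d$. So (\ref{far}) holds if $\dist(e,Z)\ge\varepsilon$.

The four-dimensional volume of $Z$ in the ball of radius $2$ is at most $Cd$. By Lelong's inequality, its volume in any ball of radius $\varepsilon$ centered on $Z$ is at least $c\varepsilon^4$. Hence the $\varepsilon$-neighborhood of $Z$ meets the unit ball in a set of volume at most $Cd\varepsilon^2$. Since $Z$ is a cone, the lemma follows. \qed

\bigskip

\textbf{Proof} (of Theorem \ref{general}): By Dini's theorem $\sum_j|F_j|^2$ converges uniformly on $\overline R$. By truncation and Montel's theorem we may assume that $3\le N<\infty$. We verify (\ref{goal}). Put $d=k-2$, write $X\lesssim X'$ for $X\le(B+1)^{Ck}X'$, and abbreviate
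\[
\mathcal{E}=\delta^{-2}M\,\ell(\Theta).
\]
We must show that $|\int_{\partial R}\Phi(F)\cdot\omega|\lesssim\delta^{-d}\mathcal{E}$.

Let $\Psi$ be any smooth map on $S$ with $x\cdot\Psi=1$. We use the identity
\[
(\Psi\wedge\Psi')\cdot(x\wedge\omega)=(\Psi\cdot x)(\Psi'\cdot\omega)-(\Psi'\cdot x)(\Psi\cdot\omega)
\]
with $\Psi'=\Phi$ and with $\Psi'=\db\Psi$. Together with Stokes' theorem it gives
\begin{equation}\label{change}
\int_{\partial R}\Phi(F)\cdot\omega=\int_RF^*(\Psi\wedge\db\Psi)\wedge\Theta+\int_{\partial R}(\Psi\wedge\Phi)(F)\cdot\Theta .
\end{equation}
If $g=0$, then $T=0$. In that case we take $\Psi=\Phi$ and conclude by Lemma \ref{pullback} and Proposition \ref{periods}. From now on $d\ge1$.

\medskip
\emph{Step 1: choice of coordinates.} Take the Taylor coefficients of $F$ at each zero of $\partial G$, of order less than the multiplicity of that zero. There are $b$ of them. Let $E\subset\C^N$ be a subspace containing them, of dimension $n$ with $3\le n\le b+3$. Write $x=x'+x''$ with $x'\in E$ and $x''\perp E$. Then $F''/\partial G$ has no poles, so Lemma \ref{green} applies to $F''\otimes\Theta$.

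Let $\Theta_\nu$ be the components of $\Theta$ along $\Lambda^2E$, in some fixed orthonormal basis. There are at most $n^2$ of them. The homogeneous polynomials of degree $d$ on a three-dimensional subspace $V\subset E$ form a space of dimension $(d+1)(d+2)/2>g$. So for each $V$ and $\nu$ there is such a polynomial $Q$, of maximum modulus $1$ on the sphere, with
\begin{equation}\label{thin}
Q(\pi_VF)\,\Theta_\nu\in\ker T ,
\end{equation}
where $\pi_V$ is the orthogonal projection.

Choose an orthonormal basis $e_1,\dots,e_n$ of $E$ at random. Fix $j\ge3$ and $\nu$, and let $V$ be the span of $e_1,e_2,e_j$. Conditionally on $V$, the vector $e_j$ is uniformly distributed on the unit sphere of $V$. By Lemma \ref{tube}, with probability at least $1-Cd\varepsilon^2$ some $Q$ satisfies both (\ref{thin}) and (\ref{far}) with $e=e_j$. (This event is closed, hence measurable.) With $\varepsilon=c(dn^3)^{-1/2}$, there is a basis for which such polynomials $Q_{j\nu}$ exist for all $j$ and $\nu$. We use this basis as the first $n$ coordinates; a unitary change of coordinates does not affect the problem.

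Put $y=(x_1,x_2)$, $\eta=\varepsilon/(8\sqrt n)$ and $\mathcal{N}=\{|y|\le2\eta|x|\}$. If $x\in\mathcal{N}$, then either $|x''|\ge|x|/2$, or $|x_j|\ge|x|/(2\sqrt n)$ for some $3\le j\le n$. In the second case $|y|\le\varepsilon|x_j|/2$. So (\ref{far}) gives, for each $\nu$,
\begin{equation}\label{Wlow}
W_\nu(x):=\sum_{j=3}^n|Q_{j\nu}(x)|^2+|x''|^2|x|^{2d-2}\gtrsim|x|^{2d},\qquad x\in\mathcal{N}.
\end{equation}

\medskip
\emph{Step 2: negligible forms.} We claim the following for $(0,1)$-forms $\mu$ on $S$.
\begin{enumerate}
\item[(i)] If $\mu$ is $\Lambda^2\C^N$-valued and supported in $\{|x''|\ge|x|/2\}$, then
\[
\left|\int_RF^*\mu\wedge\Theta\right|\lesssim[\mu]_d\,\mathcal{E}.
\]
\item[(ii)] If $\mu$ is scalar and supported in $\mathcal{N}$, and $i,j\le n$, then
\[
\left|\int_RF^*\mu\wedge\Theta_{ij}\right|\lesssim[\mu]_d\,\mathcal{E}.
\]
\end{enumerate}
For (i), pair $F''\otimes\Theta$ with the pullback of $\overline{x''}\otimes\mu/|x''|^2$. The norm $[\,\cdot\,]_0$ of this last form is at most $C[\mu]_1\le C[\mu]_d$. So Lemmas \ref{pullback} and \ref{green} apply.

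For (ii), it is enough to treat each $\Theta_\nu$ in place of $\Theta_{ij}$. Write
\[
\mu=\sum_{j=3}^nQ_{j\nu}\,\frac{\overline{Q_{j\nu}}\,\mu}{W_\nu}+x''\cdot\frac{\overline{x''}\,|x|^{2d-2}\mu}{W_\nu}.
\]
By (\ref{Wlow}), each fraction has norm $[\,\cdot\,]_0\lesssim[\mu]_d$. The terms of the sum are estimated by (\ref{thin}) and Proposition \ref{periods}. The last term is estimated by Lemma \ref{green}.

\medskip
\emph{Step 3: reduction to two functions.} Let $\chi$ be a smooth cutoff depending on $|y|/|x|$, equal to $0$ for $|y|\le\eta|x|$ and to $1$ for $|y|\ge2\eta|x|$. Let $\chi'$ be a smooth cutoff depending on $|x''|/|x|$, equal to $1$ for $|x''|\le|x|/2$ and to $0$ for $|x''|\ge3|x|/4$. In (\ref{change}) take
\[
\Psi=\chi\,\frac{\overline y}{|y|^2}+(1-\chi)\left(\chi'\frac{\overline{x'}}{|x'|^2}+(1-\chi')\frac{\overline x}{|x|^2}\right).
\]
The boundary term is $\lesssim\mathcal{E}$. From now on $\beta_w$ and $Y_w$ are taken in the variable $y$. The form
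\[
\mu=\Psi\wedge\db\Psi-\chi\beta_0\,e_1\wedge e_2
\]
satisfies $[\mu]_0\lesssim1$, and hence $[\mu]_d\lesssim\delta^{-d}$. By (\ref{koszul}) it is supported in $\mathcal{N}$. Its component orthogonal to $\Lambda^2E$ is supported in $\{|x''|\ge|x|/2\}$. By (i) and (ii), it remains to show that $|\varphi(0)|\lesssim\delta^{-d}\mathcal{E}$, where now
\[
\varphi(w)=\int_RF^*(\chi\beta_w)\wedge\Theta_{12},\qquad|w|\le r:=\eta\delta/2 .
\]
This function is holomorphic, and $[\chi\beta_w]_0\lesssim1$.

\medskip
\emph{Step 4: division.} Choose a polynomial $P$ of degree at most $d$ on $\C^2$ with
\[
P(F_1,F_2)\,\Theta_{12}\in\ker T,\qquad\max_{|w|\le r}|P(w)|=1 .
\]
Then $|P(y)|\le\max(1,|y|/r)^d$. By Cauchy's estimates, for $x\in S$ the derivatives of $P$ of order $i\le2$ are $\lesssim\delta^{-d}|x|^{d-i}$ on the ball of radius $|x|$. Consequently
\[
|\chi Y_w|\lesssim\delta^{-d}|x|^{d-2}\le\delta^{-d-1},\qquad[Y_w\db\chi]_d\lesssim\delta^{-d}.
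\]
By (\ref{division}) and Stokes' theorem,
\begin{align*}
P(w)\varphi(w)={}&\int_RF^*(\chi\beta_w)\wedge P(F_1,F_2)\Theta_{12}\\
&-\int_{\partial R}(\chi Y_w)(F)\,\Theta_{12}+\int_RF^*(Y_w\db\chi)\wedge\Theta_{12}.
\end{align*}
Each of the three terms is $\lesssim\delta^{-d}\mathcal{E}$. For the first this follows from Proposition \ref{periods}, for the second from the bound on $\chi Y_w$, and for the third from (ii).

Finally, take a complex line through the origin and a point of the sphere $|w|=r$ where $|P|=1$. On the circle $|w|=r$ in this line, the geometric mean of $|P|$ is at least $2^{-d}$, as one sees by splitting $P$ into linear factors there. Subharmonicity of $\log|\varphi|$ now gives
\[
|\varphi(0)|\le2^d\max_{|w|\le r}|P(w)\varphi(w)|\lesssim\delta^{-d}\mathcal{E}.
\]
This proves (\ref{goal}) with $K\lesssim\delta^{-k}M$, and Lemma \ref{duality} gives the theorem. \qed

\end{document}
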